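\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.08in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rad}{\operatorname{rad}}

\title[Quasi-multiplicative classes as double cosets]{Quasi-multiplicative classes of permutation polynomials as double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix a prime power $q$ and a factorization $q-1=\ell s$. Fan has classified and counted the permutation polynomials of $\F_q$ of index $\ell$ up to quasi-multiplicative equivalence. We give short elementary proofs of his four main theorems. After taking discrete logarithms, the classes become cosets and double cosets in the symmetric group of $\Z/(q-1)\Z$, and the index records which translations are conjugated to translations. The enumeration reduces to a count of affine maps whose cycles have equal length. The result is a closed divisor sum, from which quasi-polynomiality can be read off, with period dividing $2\rad(\ell)$. For index four, one character sum identity replaces the use of \'etale cohomology, and it evaluates every individual binomial count.
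\end{abstract}
\maketitle

\section{Introduction}

\subsection{Index and equivalence}
A \emph{permutation polynomial} (PP) of $\F_q$ is a polynomial that induces a bijection of $\F_q$. We take all polynomials to have degree at most $q-1$, and the \emph{exponents} of $F$ are the degrees of its nonconstant terms. The \emph{index} of $F$ is the least $\ell\mid q-1$ such that all exponents agree modulo $(q-1)/\ell$. Two polynomials are \emph{quasi-multiplicatively \textup(QM\textup) equivalent} if they induce functions $F(x)$ and $uF(vx^w)$, where $u,v\in\F_q^*$, $w\geqslant1$ and $\gcd(w,q-1)=1$.

Fan \cite{Fan} described the QM classes of PPs of each index and determined their number. Our purpose is to give simpler proofs of his four main theorems. We state them in his order. The closed formula \eqref{eq:closed}, the smaller period in Theorem~\ref{thm:B}~\ref{B:quasi} and Remark~\ref{rem:individual} are additions.

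\subsection{Main results}
Write $n:=q-1=\ell s$ and $g:=\gcd(\ell,s)$. Fix a generator $\gamma$ of $\F_q^*$, and put $\zeta:=\gamma^s$ and $\mu_\ell:=\langle\zeta\rangle$. For $k\geqslant1$, let $S_k\supseteq\cA_k\supseteq\cT_k$ be the groups of all permutations, of affine permutations and of translations of $\Z_k:=\Z/k\Z$. Let $\cA_{\ell,s}\subseteq\cA_\ell$ consist of the maps $j\mapsto t+\delta j$ with $\delta\equiv1\pmod g$.

A PP $F=\beta+X^ah(X^s)$ has an \emph{induced permutation} $\sigma_F\in S_\ell$, given by $\zeta^{aj}h(\zeta^j)^s=\zeta^{\sigma_F(j)}$. We put $U_j:=h(\zeta^j)/h(1)$. The \emph{normalized} PPs are those of the form $Xh(X^s)$ with $h(1)=1$, and those of the form $1+Xh(X^s)$ with $h(1)\in\{1,\gamma,\dots,\gamma^{\ell-1}\}$.

\begin{maintheorem}\label{thm:A}
Consider the QM classes of PPs of index $\ell$.
\begin{enumerate}[label=(\arabic*)]
\item\label{A:normal} Each class with $F(0)=0$ has normalized members. They form one orbit of a group $\Gamma^0_{\ell,s}$ of order $\ell g\varphi(\ell)/\varphi(g)$, which acts on the vectors $(U_j)$ by \eqref{eq:action}.
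\item\label{A:double} There is an epimorphism $\pi\colon\Gamma^0_{\ell,s}\to\cA_{\ell,s}$, with kernel of order $g$, such that an element over $j\mapsto t+\delta j$ changes $\sigma_F$ into $j\mapsto\sigma_F(t+\delta j)-\sigma_F(t)$. Each class in \ref{A:normal} thus lies over an element of $\cT_\ell\backslash S_\ell/\cA_{\ell,s}$. If $\sigma(0)=0$, the classes over $\cT_\ell\sigma\cA_{\ell,s}$ correspond to the orbits of
\[
 K_\sigma:=\pi^{-1}(\cA_{\ell,s}\cap\sigma^{-1}\cT_\ell\sigma)
\]
on the normalized PPs of index $\ell$ with $F(0)=0$ and $\sigma_F=\sigma$. There may be no such PP.
\item\label{A:fixed} An element of $\cA_{\ell,s}$ consisting of $m$ cycles of length $L$ fixes $\varphi(L)L^{m-1}(m-1)!$ cosets $\cT_\ell\sigma$. An element with cycles of different lengths fixes none.
\item\label{A:nonzero} Each class with $F(0)\neq0$ has members with constant term $1$. They form one orbit of the group of substitutions $X\mapsto vX^w$, and this group acts freely on the PPs with constant term $1$.
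\end{enumerate}
Every class has exactly one normalized member for which $(\sigma_F(0),\dots,\sigma_F(\ell-1);\log_\gamma U_1,\dots,\log_\gamma U_{\ell-1})$ is lexicographically least.
\end{maintheorem}

Let $\mathfrak Q_\ell(q)$ and $\mathfrak R_\ell(q)$ count the classes of index $\ell$ with $F(0)=0$ and with $F(0)\ne0$, and let $\mathfrak A_\ell(q)$ be their sum. For a prime $p$, we write $x_p$ for the largest power of $p$ dividing $x$. Given positive integers $s,L,m$, put $k:=sL$ and $\Phi(s,L,m):=\prod_{p\mid Lm}\Phi_p$, where
\[
 \Phi_p:=\begin{cases}
 1+(\gcd(L,p-1)-1)\,m_p,&p\nmid k,\\
 m_2\,\varphi(k_2/2)+\mathbf 1_{2\mid m}\,k_2/2,&p=2,\ 2\mid L,\ 4\nmid s,\\
 k_p/\max(p,s_p),&\text{otherwise}.
 \end{cases}
\]

\begin{maintheorem}\label{thm:B}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item\label{B:formula} We have
\begin{equation}\label{eq:closed}
 \mathfrak Q_\ell(q)=\sum_{dLm=\ell}\mu(d)\,\frac{\varphi(L)\,\Phi(ds,L,m)}{Lm}\,
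 \frac{\varphi(dLs)}{\varphi(\ell s)}\,(m-1)!\,(dLs)^{m-1}.
\end{equation}
Also, with $\sigma$ running over representatives of $\cT_\ell\backslash S_\ell/\cA_{\ell,s}$ that fix $0$,
\begin{equation}\label{eq:stabilizer}
 \mathfrak Q_\ell(q)=\sum_\sigma\frac1{|K_\sigma|}\sum_{\omega\in K_\sigma}\sum_{d\mid\ell}\mu(d)\sum_{c\bmod d}\nu_{\omega,\sigma;d,c}.
\end{equation}
Here $\nu_{\omega,\sigma;d,c}$ counts the solutions of the linear system \eqref{eq:system} modulo $s$. It equals $0$ or $s^{N-1}\gcd(\lambda,s)$, where $N$ is the number of cycles of $\pi(\omega)$ on $\Z_{\ell/d}$ and $\lambda$ is the gcd of their lengths.
\item\label{B:nonzero} The number of PPs of index $\ell$ with $F(0)=0$ is
\[
 N_0(\ell,q)=\sum_{m\mid\ell}\mu(\ell/m)\,m!\,(n/m)^m\varphi(n/m),
\]
and $\mathfrak R_\ell(q)=N_0(\ell,q)/(n\varphi(n))$.
\item\label{B:quasi} Fix $\ell\geqslant2$. Put $P:=\rad(\ell)$ for odd $\ell$ and $P:=2\rad(\ell)$ for even $\ell$, so that $P$ divides $\ell$ or $2\ell$, respectively. On each class of $s$ modulo $P$, the number $\mathfrak Q_\ell$ is a polynomial in $s$ over $\mathbb Q$ with leading term
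\[
 \frac{(\ell-1)!\,\varphi(g)}{\ell g\,\varphi(\ell)}\,s^{\ell-1}.
\]
On each class modulo $\rad(\ell)$, the number $\mathfrak R_\ell$ is a polynomial in $s$ over $\mathbb Q$ of degree at most $\ell-1$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
For an odd prime $\ell=p$, and for $\ell=4$, the class numbers are as follows:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 &\mathfrak Q_p(q)&\mathfrak R_p(q)\\ \hline
 p\nmid s&((p-2)!\,s^{p-1}-1)/p&(p-2)!\,s^{p-1}-1\\
 p\mid s&(p-1)!\,s^{p-1}/p^2+p-2&(p-1)!\,s^{p-1}/p-1
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 &\mathfrak Q_4(q)&\mathfrak A_4(q)\\ \hline
 s\text{ odd}&(3s^3+s)/4&(15s^3-3s)/4\\
 s\equiv2\pmod4&(3s^3+4s)/8&(15s^3-4s)/8\\
 4\mid s&3s^3/8+1&(15s^3-8s+8)/8
\end{array}
\]
\end{maintheorem}

The last theorem concerns $\ell=4$. Let $B(t)$ count the $b\in\F_q^*$ for which $u\mapsto u^t(u+b)^s$ permutes $\mu_4$. Let $\mathfrak T(t)$ count the PPs $X^t(c_0+c_1X^s+c_2X^{2s})$ with $c_0c_1c_2\neq0$, up to scalars. Let $\psi$ be the character with $\psi(\gamma)=i$ and $\psi(0)=0$, and put
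\[
 J:=\sum_{x\in\F_q}\psi(x)\psi(1-x),\qquad\varepsilon:=\psi(\zeta)=i^s,\qquad\rho:=\psi(2),\qquad\vartheta:=\psi(1-\zeta).
\]
The quartic cyclotomic number $(j,k)_4$ counts the $x$ with $\psi(x)=i^j$ and $\psi(x+1)=i^k$. We write $a_q(C):=q+1-|C(\F_q)|$ for the smooth projective models of the curves
\begin{gather*}
 E_{128}\colon Y^2=X^3+8X^2+32X,\qquad E_{1728}\colon Y^2=X^3+4X,\qquad E_{8000}\colon Y^2=(X+2)(X^2-2),\\
 H_q\colon Y^2=XQ(X^2),\qquad\text{where } Q(x):=\bigl(2-(1+\zeta)x\bigr)\bigl(1+\zeta-2\zeta x\bigr).
\end{gather*}

\begin{maintheorem}\label{thm:D}
Suppose that $q=4s+1$ and $\gcd(r,s)=1$.
\begin{enumerate}[label=(\arabic*)]
\item\label{D:even} For even $s$, we have $\varepsilon,\rho\in\{\pm1\}$, and $B(r)+B(r+s)$ equals
\[
 \frac{3q-69}{16}+\frac\rho2(\re J-1)-\frac{\varepsilon(\rho+1)}2-\frac{a_q(E_{128})}4-\frac{9a_q(E_{1728})}{16}-\frac{2-\varepsilon}8a_q(E_{8000}).
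\]
\item\label{D:odd} For odd $s$, we have $B(r)+B(r+s)=M_q+\frac12\Lambda_q\re(i^{r+s})$, where $H_q$ has genus two and
\begin{align*}
 M_q&:=\frac{3q-45}{16}+\frac12\re\bigl(\rho(J+1)\bigr)-\frac{a_q(E_{128})}4-\frac{3a_q(E_{1728})}{16},\\
 \Lambda_q&:=\frac{\bar\vartheta(J+2)+\varepsilon\vartheta(\bar J+2)}{1+\varepsilon}+\frac{a_q(H_q)}2\in\Z.
\end{align*}
\item\label{D:tri} For $1\leqslant r\leqslant2s$,
\[
 \mathfrak T(r)=D_r+4m_+m_-+\delta_r(q-1)-B(r)-B(r+s)-\iota_r.
\]
Here $\delta_r:=\mathbf 1_{r\equiv3s-2\ (4)}$, $\iota_r:=\mathbf 1_{r+s\text{ odd}}$, $2D_r:=(n_++n_-)^2-(-1)^{r+s}(n_+-n_-)^2$, and
\[
 n_\pm:=\sum_{(-1)^j=\pm1}(j,2r+2)_4,\qquad m_\pm:=\sum_{(-1)^{j+s}=\pm1}(r+2-s,j)_4\qquad(j\in\Z_4).
\]
\item\label{D:strata} Let $1\leqslant a\leqslant s$, $\gcd(a,s)=1$ and $L_s:=s(3+(-1)^s)$. Up to scalars, there are $6s^3-L_s$ PPs of index $4$ with $F(0)=0$ whose vanishing order at $0$ is congruent to $a$ modulo $s$. The orders $a$, $a+s$, $a+2s$, $a+3s$ account, in turn, for
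\[
 6s^3-L_s-\mathfrak T(a+s)-B(a+s)-B(a+2s),\qquad\mathfrak T(a+s)+B(a+s),\qquad B(a+2s),\qquad0
\]
of them.
\end{enumerate}
\end{maintheorem}

\subsection{Outline of the proofs}
Discrete logarithms identify the classes vanishing at $0$ with $\cT_n\backslash S_n/\cA_n$. The index divides $\ell$ precisely when translation by $\ell$ is conjugated to a translation. Theorem~\ref{thm:A} is then a statement about reducing the centralizer of that translation modulo $\ell$.

The proof in \cite{Fan} counts fixed points separately over each induced permutation. It must then decide when certain congruences are solvable, and how the answer varies with $s$. We count over all of $S_n$ at once, where solvability is just equality of cycle types, and we apply M\"obius inversion only at the end. This gives \eqref{eq:closed}. Quasi-polynomiality and Theorem~\ref{thm:C} follow by inspection, with no compatibility conditions, cycle sums or Gauss sums. Formula \eqref{eq:stabilizer} is proved for completeness and is never used.

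For index four, the indicator of a permutation of $\mu_4$ has a simple product formula. One substitution evaluates almost all of the resulting character sums, and the traces of $E_{128}$ and $E_{8000}$ come from the identity of Lemma~\ref{lem:K}. No sheaves or quotient curves are needed.

\subsection{Relation to previous work}
Apart from the additions listed above, the statements are those of \cite{Fan}, and we use none of its results in the proofs. We do borrow several of its ideas: the normalizations, the argument for \eqref{eq:stabilizer}, the expansion into sums $\cS_m$ with their symmetries, the choice of curves, and the sorting of trinomials by opposite pairs. The formula for $N_0(\ell,q)$ is due to Li, Guan and Wu \cite{LGW}.

The group structure of these PPs goes back to Wan and Lidl \cite{WL}, and was developed by Bors and Wang \cite{BW}. Counting double cosets through cycle types is classical; the enumeration of polygons by Golomb and Welch \cite{GW} (see also \cite{HP}) is the analogue with a dihedral group in place of $\cA_n$. The cycle structure of affine maps modulo a prime power is known \cite{WX,BW}, and we rederive the part we need. The substitutions in Lemma~\ref{lem:K} are classical as well; see Williams \cite{Wil} for formulas of this kind. Oliveira and Brochero Mart\'inez \cite{OB} counted binomials of index three by passing to a discriminant, as we do for two sums in Section~\ref{sec:binomial}.

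\subsection{Organization}
Section~\ref{sec:prelim} passes from polynomials to permutations. Theorem~\ref{thm:A} is proved in Section~\ref{sec:orbits}, Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:counting}, and Theorem~\ref{thm:D} in Sections~\ref{sec:index4}--\ref{sec:trinomial}.

\section{The index as a conjugacy condition}\label{sec:prelim}
The rule $F(\gamma^x)=\gamma^{f(x)}$ is a bijection between the PPs $F$ with $F(0)=0$ and the permutations $f\in S_n$. Under it, $uF(vX^w)$ corresponds to $\tau f\alpha$, where $\tau(x)=x+\log_\gamma u$ and $\alpha(x)=wx+\log_\gamma v$. Hence \emph{the QM classes vanishing at $0$ are the double cosets $\cT_nf\cA_n$}. We write $\tau_c$ for $x\mapsto x+c$.

\begin{lemma}[Index]\label{lem:index}
Let $m\mid n$. All exponents of $F$ are congruent to $a$ modulo $n/m$ if and only if $f\tau_mf^{-1}=\tau_{am}$, and then $\gcd(a,n/m)=1$. The index of $F$ divides $m$ if and only if $f\tau_mf^{-1}\in\cT_n$.
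\end{lemma}

\begin{proof}
The equation $f\tau_m=\tau_{am}f$ means $F(\gamma^mX)=\gamma^{am}F(X)$. Comparing coefficients gives the first equivalence. A translation conjugate to $\tau_m$ has order $n/m$, so it is $\tau_{am}$ with $\gcd(a,n/m)=1$. The rest follows.
\end{proof}

Since $\langle\tau_m\rangle$ is normal in $\cA_n$, the index is constant on each class. We also recall a standard count, valid for every positive integer $n$.

\begin{lemma}[Conjugators]\label{lem:conj}
Suppose that $\alpha\in S_n$ consists of $m$ cycles of length $k$. For each $\tau\in\cT_n$ of order $k$, there are $k^mm!$ permutations $f$ with $f\alpha f^{-1}=\tau$. Thus $f\alpha f^{-1}\in\cT_n$ for exactly $\varphi(k)k^mm!$ permutations $f$. If $\alpha$ has cycles of different lengths, there is no such $f$.
\end{lemma}

\begin{proof}
Each of the $\varphi(k)$ translations of order $k$ consists of $m$ cycles of length $k$. A conjugator matches the cycles of $\alpha$ with those of $\tau$, and aligns each pair in one of $k$ ways.
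\end{proof}

\section{The orbit structure}\label{sec:orbits}
Let $G$ be the centralizer of $Z:=\langle\tau_\ell\rangle$ in $S_n$, and put
\[
 A:=G\cap\cA_n=\{x\mapsto wx+t\in\cA_n:\ w\equiv1\ (\mathrm{mod}\ s)\},\qquad\Gamma^0_{\ell,s}:=A/Z.
\]
By Lemma~\ref{lem:index}, $G$ corresponds to the PPs $Xh(X^s)$. For these, $h(\zeta^j)=\gamma^{f(j)-j}$. So $\sigma_F$ is the image of $f$ under the homomorphism $G\to S_\ell$ given by reduction modulo $\ell$. The normalized PPs vanishing at $0$ are the $f\in G$ with $f(0)=0$, and we identify them with $\cT_n\backslash G$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:A}}]
Suppose that $f\tau_\ell f^{-1}=\tau_{a\ell}$. Choose a unit $w$ modulo $n$ with $aw\equiv1\pmod s$. Then $x\mapsto f(wx)$ lies in $G$, so $f\cA_n$ meets $G$. Moreover, if $f$ and $\tau f\alpha$ both lie in $G$, then so does $\alpha$. The classes vanishing at $0$ of index dividing $\ell$ are therefore the orbits of $A$ on $\cT_n\backslash G$, where the central subgroup $Z$ acts trivially. The element $x\mapsto(1+\kappa s)x+t$ sends a normalized $f$ to $x\mapsto f((1+\kappa s)x+t)-f(t)$, that is,
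\begin{equation}\label{eq:action}
 U_j\longmapsto\zeta^{\kappa j}U_{t+\delta j}/U_t,\qquad\delta:=1+\kappa s\bmod\ell.
\end{equation}

By the Chinese remainder theorem, reduction modulo $\ell$ maps $A$ onto $\cA_{\ell,s}$. Let $\pi$ be the induced map on $A/Z$. Its kernel is represented by the $g$ maps $x\mapsto wx$ with $w\equiv1\pmod{\operatorname{lcm}(\ell,s)}$. As $|\cA_{\ell,s}|=\ell\varphi(\ell)/\varphi(g)$, this proves \ref{A:normal}.

The reduction map $\cT_n\backslash G\to\cT_\ell\backslash S_\ell$ is equivariant, and the stabilizer of $\cT_\ell\sigma$ is $K_\sigma$. For any equivariant map, the orbits above the orbit of a point correspond to the orbits of its stabilizer on its fiber. This gives \ref{A:double}. For $s=1<\ell$, the fiber over the identity is $\{X\}$, so it contains no PP of index $\ell$.

A coset $\cT_\ell\sigma$ is fixed by $\alpha$ when $\sigma\alpha\sigma^{-1}\in\cT_\ell$. So \ref{A:fixed} is Lemma~\ref{lem:conj} for $S_\ell$, divided by $\ell=Lm$.

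A PP with nonzero constant term can be scaled to $1+F$ with $F(0)=0$. Evaluation at $0$ shows that an equivalence between two such polynomials has $u=1$. Their classes are thus the cosets $f\cA_n$, and right multiplication is free. This is \ref{A:nonzero}. If the index divides $\ell$, the coset meets $G$, and multiplying by an element of $Z$ we arrange that $0\leqslant f(0)<\ell$. Then $1+F$ is normalized.

Finally, a normalized PP with given constant term is determined by $\sigma_F(0)$ and the $U_j$. Hence the least member of each class is unique.
\end{proof}

\section{Counting the classes}\label{sec:counting}

\subsection{Affine maps with cycles of equal length}

\begin{lemma}[Affine count]\label{lem:affine}
Let $n=sLm$ and $k=sL$. Let $\mathcal E_L$ be the set of $\alpha\in\cA_n$ such that all cycles of $\alpha$ have length $k$ and $\alpha^L\in\cT_n$. Then $|\mathcal E_L|=\varphi(k)\Phi(s,L,m)$.
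\end{lemma}

\begin{proof}
Split $\alpha$ into its components $\alpha_p(x)=wx+t$ on $\Z_{n_p}$, with $0\leqslant w,t<n_p$. Let $v$ be the $p$-adic valuation, with $v(0)=\infty$. We have
\[
 \alpha_p^j(x)-x=[j]\,\bigl((w-1)x+t\bigr),\qquad[j]:=1+w+\dots+w^{j-1}.
\]
If $v(t)\geqslant v(w-1)$, then $\alpha_p$ has a fixed point. Otherwise $p\mid w-1$, and $(w-1)x+t$ has valuation $v(t)$ for every $x$. All cycles then have the same length, namely the least $j\geqslant1$ with $v([j])\geqslant v(n)-v(t)$. By lifting the exponent, $v([j])=v(j)$, except that $v([j])=v(j)+v(w+1)-1$ when $p=2$, $w\equiv3\pmod4$ and $j$ is even. So this common length is a power of $p$ greater than $1$.

In both cases the shortest cycle of $\alpha_p$ has $p$-power length, and the product of these lengths is the shortest cycle length of $\alpha$. It follows that $\alpha\in\mathcal E_L$ if and only if, for each $p\mid n$,
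\begin{equation}\label{eq:local}
 w^L\equiv1\pmod{n_p}\quad\text{and the shortest cycle of $\alpha_p$ has length }k_p.
\end{equation}
Necessity is clear. For sufficiency we need only $\alpha_p^k=1$. This holds for $p\mid k$, as all cycles of $\alpha_p$ have length $k_p$. It holds for $p\nmid k$, as $\alpha_p^L$ is a translation with a fixed point. We now count the pairs $(w,t)$ satisfying \eqref{eq:local}.

(i) \emph{$p\nmid k$.} There are $\gcd(L,p-1)$ solutions of $w^L\equiv1$, and they are distinct modulo $p$. A fixed point exists for all $m_p$ values of $t$ if $w\neq1$, and only for $t=0$ if $w=1$. This gives $\Phi_p$ pairs.

(ii) \emph{$p\mid k$, and $w\equiv1\pmod4$ if $p=2$.} Condition \eqref{eq:local} reads $v(t)=v(m)<v(w-1)$ and $v(w-1)+v(L)\geqslant v(n)$. There are $\varphi(k_p)$ values of $t$, and the condition on $w$ is $w\equiv1\pmod{m_p\max(p,s_p)}$. This leaves $k_p/\max(p,s_p)$ values of $w$, unless $p=2$, $m$ is odd and $4\nmid s$. In that case the modulus is $2$, so the hypothesis $w\equiv1\pmod4$ is a restriction, and it leaves $\varphi(k_2/2)$ values. (For odd $L$ both numbers are then $1$.)

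(iii) \emph{$p=2\mid k$ and $w\equiv3\pmod4$.} Here $t$ must be odd and $L$ even. The cycle length is $2n_2/(w+1)_2$. So we need $(w+1)_2=2m_2$, which forces $m$ to be even. Then $v(w^L-1)=v(2Lm)$, which is at least $v(n)$ exactly when $4\nmid s$. Under these conditions there are $\varphi(k_2/2)$ values of $w$ and $n_2/2=m_2\varphi(k_2)$ values of $t$.

In total there are $\varphi(k_p)\Phi_p$ pairs for each $p\mid n$, where $\Phi_p=1$ if $p\nmid Lm$. Multiply over $p$.
\end{proof}

\subsection{The class number formulas}

\begin{proof}[Proof of \eqref{eq:closed}]
For $f\in S_n$ put $C_f:=\cA_n\cap f^{-1}\cT_nf$. This group is cyclic, and each of its elements has cycles of equal length. The double coset of $f$ has $n^2\varphi(n)/|C_f|$ elements, and its index divides $\ell$ exactly when $Z\subseteq C_f$. So the number of classes of index dividing $\ell$ is
\[
 \sum_{\ell'\mid\ell}\mathfrak Q_{\ell'}(q)=\frac1{n^2\varphi(n)}\sum_{f:\,Z\subseteq C_f}|C_f|.
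\]
Let $Lm=\ell$. If $\alpha\in\mathcal E_L$, then $\alpha^L$ generates $Z$. Hence $|C_f\cap\mathcal E_L|$ equals $\varphi(sL)$ if $Z\subseteq C_f$ and $L$ divides $|C_f/Z|$, and it is $0$ otherwise. Using $|C_f/Z|=\sum_{L\mid|C_f/Z|}\varphi(L)$ and then Lemma~\ref{lem:conj}, we get
\[
 \sum_{f:\,Z\subseteq C_f}|C_f|=s\sum_{Lm=\ell}\frac{\varphi(L)}{\varphi(sL)}\sum_{f\in S_n}|C_f\cap\mathcal E_L|
 =s\sum_{Lm=\ell}\varphi(L)\,|\mathcal E_L|\,(sL)^mm!.
\]
By Lemma~\ref{lem:affine} and $n=sLm$,
\[
 \sum_{\ell'\mid\ell}\mathfrak Q_{\ell'}(q)=\sum_{Lm=\ell}\frac{\varphi(L)\Phi(s,L,m)}{Lm}\,\frac{\varphi(sL)}{\varphi(n)}\,(m-1)!\,(sL)^{m-1}.
\]
Apply this with $(\ell/d,ds)$ in place of $(\ell,s)$, multiply by $\mu(d)$, and sum over $d\mid\ell$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:stabilizer}]
Fix one normalized $f_0\in G$ over $\sigma$. All of them are then $f=f_0+\ell z$, where $z\colon\Z_\ell\to\Z_s$ is arbitrary with $z(0)=0$. Let $\alpha\in A$ represent $\omega$, and put $m:=\ell/d$. Define $\nu_{\omega,\sigma;d,c}$ as the number of $z$ for which
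\begin{equation}\label{eq:system}
 f(\alpha x)=f(x)+f(\alpha0),\qquad f(x+m)=f(x)+(1+cs)m\qquad(x\in\Z_n).
\end{equation}
If these equations hold modulo $\ell$, they are linear congruences modulo $s$ in the values of $z$; if not, they have no solution. The first says that $\omega$ fixes $f$. By Lemma~\ref{lem:index}, the second holds for one $c\bmod d$ if the index divides $m$, and for none otherwise. Thus $\sum_d\mu(d)\sum_c\nu_{\omega,\sigma;d,c}$ counts the fixed points of index $\ell$, and Burnside's lemma gives \eqref{eq:stabilizer}.

A solution of the homogeneous system is a function $z$ on $\Z_m$ with $z(0)=0$ and $z(\alpha j)=z(j)+y$ for a constant $y\in\Z_s$. Every cycle length must annihilate $y$, which leaves $\gcd(\lambda,s)$ choices. One value of $z$ is free on each of the $N-1$ cycles avoiding $0$. So a solvable system has $s^{N-1}\gcd(\lambda,s)$ solutions.
\end{proof}

\subsection{Quasi-polynomiality and special indices}

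\begin{proof}[Proof of Theorem~\textup{\ref{thm:B}~\ref{B:nonzero}} and~\textup{\ref{B:quasi}}]
By Lemmas~\ref{lem:index} and~\ref{lem:conj}, exactly $\varphi(n/m)(n/m)^mm!$ permutations $f$ have index dividing $m$. M\"obius inversion gives $N_0(\ell,q)$. The classes with nonzero constant term are the cosets $f\cA_n$, of size $n\varphi(n)$. This proves \ref{B:nonzero}, which we rewrite as
\begin{equation}\label{eq:R}
 \mathfrak R_\ell(q)=\sum_{dm=\ell}\mu(d)\,\frac{\varphi(ds)}{\varphi(\ell s)}\,(m-1)!\,(ds)^{m-1}.
\end{equation}
The quotients of $\varphi$-values in \eqref{eq:closed} and \eqref{eq:R} depend on $s$ only through $\gcd(s,\rad(\ell))$. By its definition, $\Phi(ds,L,m)$ depends on $s$ only through $\gcd(s,P)$. Hence both sums are polynomials of degree at most $\ell-1$ on the stated classes. In \eqref{eq:closed}, only $(d,L,m)=(1,1,\ell)$ has degree $\ell-1$. Its coefficient is as claimed, because $\Phi(s,1,\ell)=1$ and $\varphi(\ell s)=\varphi(\ell)\varphi(s)g/\varphi(g)$.
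\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:C}}]
Put $\beta:=\varphi(s)/\varphi(\ell s)$. For $\ell=p$, formulas \eqref{eq:closed} and \eqref{eq:R} read
\[
 \mathfrak Q_p=\frac{\beta\,(p-1)!\,s^{p-1}+(p-1)\Phi(s,p,1)}p-1,\qquad\mathfrak R_p=\beta\,(p-1)!\,s^{p-1}-1.
\]
The pair $(\beta,\Phi(s,p,1))$ is $(\frac1{p-1},1)$ if $p\nmid s$, and $(\frac1p,p)$ if $p\mid s$. For $\ell=4$ they read
\[
 \mathfrak Q_4=\tfrac32\beta s^3+\tfrac s4\Phi(s,2,2)+\tfrac12\Phi(s,4,1)-\tfrac s2-\tfrac12\Phi(2s,2,1),\qquad\mathfrak R_4=6\beta s^3-s.
\]
In the three rows of the table, $\beta$ and the three values of $\Phi$ are $(\frac12,3,1,1)$, $(\frac14,4,2,2)$ and $(\frac14,2,4,2)$.
\end{proof}

\section{Index four: vanishing orders}\label{sec:index4}
From now on $\ell=4$. Let $t\geqslant1$ be prime to $s$. Then $X^th(X^s)$ sends each fiber of $x\mapsto x^s$ on $\F_q^*$ either to $0$ or bijectively onto a fiber. This gives the usual criterion \cite{WL}: the polynomial is a PP exactly when $u\mapsto u^th(u)^s$ permutes $\mu_4$, that is, when the four numbers $i^{tj}\psi(h(\zeta^j))$ are nonzero and distinct. In particular, $B(t)$ counts the PPs $X^t(X^s+b)$ with $b\neq0$.

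\begin{proof}[Proof of Theorem~\textup{\ref{thm:D}~\ref{D:strata}}]
By Lemmas~\ref{lem:index} and~\ref{lem:conj}, there are $24s^4$ PPs $X^ah(X^s)$, hence $6s^3$ up to scalars. Those of index dividing $2$ have all exponents congruent to $a$, or all congruent to $a+s$, modulo $2s$. By the same lemmas, each of these two residues that is prime to $2s$ contributes $2(2s)^2/4s=2s$. Both do so if $s$ is even, and one does if $s$ is odd. This leaves $6s^3-L_s$ of index $4$.

Among these, if $h(0)=0$, the set of exponents of $h$ is $\{1,2,3\}$, $\{1,2\}$ or $\{2,3\}$. These cases contribute $\mathfrak T(a+s)$, $B(a+s)$ and $B(a+2s)$. The others have vanishing order $a$.
\end{proof}

\section{Index four: binomials}\label{sec:binomial}

\subsection{A character sum}
Put $\eta:=\psi^2$ and $e:=(-1)^s$. From $\zeta^2=-1$, $1+\zeta=\zeta(1-\zeta)$ and $2=(1+\zeta)(1-\zeta)$ we get
\[
 \psi(-1)=\varepsilon^2=e,\qquad\psi(1+\zeta)=\varepsilon\vartheta,\qquad\rho=\varepsilon\vartheta^2,\qquad\eta(2)=\rho^2=e.
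\]
The substitution $x\mapsto x/(x-1)$ gives the standard Jacobi sum relations $\sum_x\eta(x)\psi(1-x)=eJ$ and $\sum_x\bar\psi(x)\psi(1-x)=-e$. Since $\psi(x)+\bar\psi(x)=\sum_{u^2=x}\eta(u)$, every real function $R$ on $\F_q$ satisfies
\begin{equation}\label{eq:real}
 2\re\sum_x\psi(x)R(x)=\sum_u\eta(u)R(u^2).
\end{equation}

\begin{lemma}\label{lem:K}
For $c\in\F_q$,
\[
 K(c):=\sum_x\psi(x)\eta(x^2+cx+1)=\sum_v\eta\bigl((v+2)(v^2+c-2)\bigr).
\]
In particular, $K(0)=-a_q(E_{8000})$ and $K(-6)=-a_q(E_{128})$.
\end{lemma}

\begin{proof}
Replacing $x$ by $1/x$ shows that $K(c)$ is real. By \eqref{eq:real}, $2K(c)=\sum_{u\neq0}\eta(u)\eta(v^2+c-2)$, where $v=u+1/u$. For each $v\in\F_q$,
\[
 \sum_{u+1/u=v}\eta(u)=\eta(v+2)+\eta(v-2).
\]
Indeed, if $u$ exists, this follows from $v\pm2=(u\pm1)^2/u$; if not, $v^2-4$ is a nonsquare and both sides vanish. The two resulting sums agree under $v\mapsto-v$, which proves the identity and the case $c=0$. For $c=6$, put $X=-2(v+2)$. The cubic becomes $-X(X^2+8X+32)/8$, so $K(6)=-e\,a_q(E_{128})$. Finally, $x\mapsto-x$ gives $K(-c)=eK(c)$.
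\end{proof}

\subsection{Expansion of the count}
Let $y_0,\dots,y_3\in\{\pm1,\pm i\}$ have product $\Pi$. Then
\begin{equation}\label{eq:indicator}
 32\cdot\mathbf 1_{y_j\text{ distinct}}=(1-\Pi+\Pi^2-\Pi^3)\Bigl(3-\sum_{j\neq k}y_j\bar y_k-\frac12\sum_{j<k}y_j^2y_k^2\Bigr).
\end{equation}
To see this, note that the first factor is $4$ for $\Pi=-1$ and $0$ otherwise. If $\Pi=-1$, then up to order and a common factor, $y$ is $(1,i,-1,-i)$, $(1,1,1,-1)$ or $(1,1,i,i)$. The second factor is then $8$, $0$ or $0$.

For $b\in\Omega:=\mathbb P^1(\F_q)\setminus\mu_4$ put $y_j(b):=i^{tj}\psi(b+\zeta^j)$, with $\psi(\infty):=1$. Allowing for $b=\infty$ and $b=0$, the number of $b\in\Omega$ with distinct $y_j(b)$ is
\[
 B^*(t):=B(t)+\mathbf 1_{t\text{ odd}}+\mathbf 1_{t+s\text{ odd}}.
\]
For a word $m=m_0m_1m_2m_3$ over $\Z_4$ with sum $0$, put
\[
 \cS_m:=\sum_{b\in\Omega}\prod_j\psi(b+\zeta^j)^{m_j},\qquad
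 \langle m\rangle:=\re\sum_{b\in\Omega}\prod_jy_j(b)^{m_j}=\re\bigl(i^{t(m_1+2m_2+3m_3)}\cS_m\bigr).
\]
The symbol $\langle m\rangle$ is unchanged by $m\mapsto-m$, and, through $b\mapsto\zeta b$, by rotating $m$. When \eqref{eq:indicator} is summed over $\Omega$, its second factor may therefore be replaced by the real part of $3-8y_0\bar y_1-4y_0\bar y_2-2y_0^2y_1^2-y_0^2y_2^2$. Multiplication by $\Pi$ adds $1111$ to $m$, so
\begin{align*}
 32B^*(t)={}&3\bigl(\langle0000\rangle-\langle1111\rangle+\langle2222\rangle-\langle3333\rangle\bigr)
 -8\bigl(\langle1300\rangle-\langle2011\rangle+\langle3122\rangle-\langle0233\rangle\bigr)\\
 &-4\bigl(\langle1030\rangle-\langle2101\rangle+\langle3212\rangle-\langle0323\rangle\bigr)
 -4\bigl(\langle0220\rangle-\langle1133\rangle\bigr)-2\bigl(\langle2020\rangle-\langle1313\rangle\bigr).
\end{align*}
Using the two symmetries once more, we obtain
\begin{equation}\label{eq:B}
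 32B^*(t)=\cW_0+(-1)^t\cW_2+8\re(i^t\cW_1),
\end{equation}
where
\begin{align*}
 \cW_0&:=\re\bigl(3(q-3)+3\cS_{2222}+8\cS_{2101}+4\cS_{1133}-2\cS_{2020}\bigr),\\
 \cW_1&:=-\cS_{0031}+\cS_{1120}+\cS_{3023}-\cS_{1322},\\
 \cW_2&:=\re\bigl(-6\cS_{1111}-4\cS_{1030}-4\cS_{1232}-4\cS_{0220}+2\cS_{1313}\bigr).
\end{align*}

\subsection{Evaluation of the sums}
The substitution $b=(\zeta z+1)/(\zeta z-1)$ maps $\F_q\setminus\{0,\pm1\}$ bijectively onto $\Omega$. It makes $(b+\zeta^j)_j$ proportional to $\bigl(\zeta z,\frac{1-z}{1+\zeta},1,\frac{1+z}{1-\zeta}\bigr)$. Hence $\cS_m$ is $\varepsilon^{m_0-m_1}\vartheta^{-m_1-m_3}$ times the sum of $\psi(z)^{m_0}\psi(1-z)^{m_1}\psi(1+z)^{m_3}$ over $z\neq0,\pm1$. The values are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
 m&\text{factor}&\text{summand}&\text{sum over }z\\ \hline
 2020&e&\eta(z)&-2\\
 1030&\varepsilon&\psi(z)&-1-e\\
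 0220&e\vartheta^2&\eta(1-z)&-1-e\\
 0031&\bar\vartheta&\psi(1+z)&-1-\rho\\
 1120&\bar\vartheta&\psi(z)\psi(1-z)&J-e\rho\\
 3023&\bar\varepsilon\vartheta&\bar\psi(z)\bar\psi(1+z)&e\bar J-\bar\rho\\ \hline
 2101&\rho&\psi(z^2)\psi(1-z^2)&J-e\\
 2222&1&\eta(z)\eta(1-z^2)&2e\re J=-a_q(E_{1728})\\
 1232&\bar\varepsilon&\psi(z)\eta(1-z^2)&\varepsilon K(0)\\
 1133&1&\psi\bigl(z(1-z)/(1+z)\bigr)&K(-6)\\
 1313&e\vartheta^2&\psi\bigl(z/(1-z^2)\bigr)&\bar\rho K(0)
\end{array}
\]
The first six are complete character sums or Jacobi sums, less the terms at $z=0,\pm1$. For $2101$, each $x$ has $1+\eta(x)$ square roots. For $2222$, use \eqref{eq:real}; replacing $X$ by $(1-\zeta)^2z$ in $\sum_X\eta(X^3+4X)$ gives the second value. For $1232$, put $z=\zeta x$. In the last two rows, the argument of $\psi$ takes a value $x\neq0$ exactly $1+\eta(x^2-6x+1)$ and $1+\eta(4x^2+1)$ times, respectively, by the quadratic formula.

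Two sums remain. Counting fourth roots gives
\[
 \cS_{1111}=1+e\sum_x\bigl(1+\psi(x)+\eta(x)+\bar\psi(x)\bigr)\psi(1-x)=(1+e)J.
\]
Next, if $x=(b+1)/(b+\zeta)$, then $(b-1)(b-\zeta)=Q(x)/(x-1)^2$. So
\[
 \cS_{1322}=\Theta:=\sum_x\psi(x)\eta(Q(x)).
\]
The roots of $Q$ are the images of $b=1$ and $b=\zeta$, hence distinct and nonzero. Thus $H_q$ is given by a squarefree quintic and has genus two, and \eqref{eq:real} gives $2\re\Theta=-a_q(H_q)$. Since $Q(x)=2(1+\zeta)(1+\zeta x^2)-6\zeta x$, we have $Q(1/(\zeta x))=Q(x)/(\zeta x^2)$, and therefore $\Theta=\varepsilon\bar\Theta$.

Inserting these values and Lemma~\ref{lem:K}, we arrive at the following result.

\begin{proposition}[Binomial counts]\label{prop:B}
Formula \eqref{eq:B} holds for every integer $t$, with
\begin{align*}
 \cW_0&=3(q-3)+4e+8\re\bigl(\rho(J-e)\bigr)-4a_q(E_{128})-3a_q(E_{1728}),\\
 \cW_1&=\bar\vartheta(J+1-e)+\varepsilon\vartheta(\bar J+1-e)-\Theta=\varepsilon\overline{\cW_1},\\
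 \cW_2&=6a_q(E_{1728})+8\varepsilon(1+\rho)+(4-2\varepsilon)a_q(E_{8000})\qquad\text{for even }s.
\end{align*}
For odd $s$, we have $K(0)=eK(0)=0$ and $\cW_2=0$.\qed
\end{proposition}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:D}~\ref{D:even}} and~\textup{\ref{D:odd}}]
Add \eqref{eq:B} for $t=r$ and $t=r+s$. The terms in $\cW_1$ combine to $8\re(i^r(1+\varepsilon)\cW_1)$.

If $s$ is even, then $r$ is odd and $\varepsilon^2=\rho^2=1$. The number $(1+\varepsilon)\cW_1$ is real, so this term vanishes. Hence $B(r)+B(r+s)=(\cW_0-\cW_2)/16-4$, which is \ref{D:even}.

If $s$ is odd, then $\varepsilon=\pm i$, and a number $z$ with $z=\varepsilon\bar z$ equals $(1+\varepsilon)\re z$. Applied to $\Theta$, this gives $\cW_1=(1+\varepsilon)\Lambda_q$. Applied to $\cW_1\in\Z[i]$, it gives $\Lambda_q\in\Z$. As $(1+\varepsilon)^2=2i^s$, we obtain $B(r)+B(r+s)=\cW_0/16-2+\frac12\Lambda_q\re(i^{r+s})$, which is \ref{D:odd}.
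\end{proof}

\begin{remark}\label{rem:individual}
For even $s$, put $\xi:=\gamma^{s/2}$ and $c:=-3\xi/(1+\zeta)$. Then $Q(x/\xi)=2(1+\zeta)(x^2+cx+1)$, so $\Theta=i^{-s/2}\vartheta^2K(c)$. Since $c^2=9/2\neq4$, Lemma~\ref{lem:K} identifies $-K(c)$ with the Frobenius trace of the elliptic curve $Y^2=(X+2)(X^2+c-2)$. Proposition~\ref{prop:B} thus evaluates each $B(t)$ separately. For $q\equiv9\pmod{16}$, only $B(1)+B(3)$ is evaluated in \cite{Fan}.
\end{remark}

\section{Index four: trinomials}\label{sec:trinomial}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:D}~\ref{D:tri}}]
We first count, up to scalars, the PPs $X^rh(X^s)$ with $h=c_0+c_1T+c_2T^2$ and $c_1\neq0$. Put $Y_j:=\zeta^jh(\zeta^j)$. The polynomials $h$ of degree at most $2$ correspond bijectively to the vectors with $\sum_jY_j=0$. We need the numbers $y_j:=i^{(r-s)j}\psi(Y_j)$ to be nonzero and distinct.

Distinct $y_j$ split into two opposite pairs, in positions $\{j-\Delta,j\}$ and $\{k-\Delta,k\}$, for exactly one of $(j,k,\Delta)=(2,3,2),(1,3,1),(2,0,1)$. Fix this triple, and put $u:=Y_{j-\Delta}/Y_j$ and $v:=Y_{k-\Delta}/Y_k$. The conditions on $Y$ become
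\[
 (1+u)Y_j+(1+v)Y_k=0,\qquad\psi(u)=\psi(v)=-i^{(r-s)\Delta},\qquad\eta(Y_j/Y_k)=-(-1)^{(r-s)(j-k)}.
\]
Either $u=v=-1$ and $Y_j/Y_k$ is unconstrained by the first equation, or $u,v\neq-1$. In the latter case $(u,v)$ determines $Y$ up to a scalar, and $\eta(Y_j/Y_k)=\eta(1+u)\eta(1+v)$.

Let $\Delta=2$. Then $u=-1$ means $c_1=0$, which is excluded. Putting $x=-1-u$ shows that $n_\pm$ of the admissible $u$ have $\eta(1+u)=\pm1$. The number of pairs with $\eta(1+u)\eta(1+v)=(-1)^{r+s+1}$ is $D_r$.

Let $\Delta=1$. Then $y_0^2\neq y_2^2$, so $c_1\neq0$ automatically. Now $m_\pm$ of the admissible $u$ have $\eta(1+u)=\pm e$, and the two signs must differ. This gives $2m_+m_-$ solutions. The case $u=v=-1$ is admissible when $(-1)^s=-i^{r-s}$, that is, when $\delta_r=1$. It then gives $(q-1)/2$ solutions, one for each nonsquare $Y_j/Y_k$.

The three triples together give $D_r+4m_+m_-+\delta_r(q-1)$. It remains to remove the polynomials with $c_0c_2=0$. There are $B(r)$ with $c_2=0\neq c_0$, and $B(r+s)$ with $c_0=0\neq c_2$. The monomial $X^{r+s}$ is a PP exactly when $\iota_r=1$.
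\end{proof}

\end{document}
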